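\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hs}{\overline{H}}
\newcommand{\Hi}{\underline{H}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimality of the Interval Algorithm: A Short Coupling Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interval algorithm of Han and Hoshi turns one random process (the coin) into an exact
sample of another (the target). Watanabe and Han bounded its stopping time for general
processes and deduced its asymptotic optimality under a one-point spectrum assumption.
A short proof of their results is given, for both the overflow probability and the mean of
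the stopping time. The proof compares two self-informations on each sample path. No algorithm
can stop before the self-information of the coin has reached that of the output, and the
interval algorithm has stopped once it is ahead by a random margin whose law is the same for
all processes. Of the two tail conditions in the original result on the mean, one is removed
and the other is weakened.
\end{abstract}

\section{Introduction}

We consider how many symbols of a \emph{coin process} must be read in order to produce $n$
symbols of a \emph{target process} with exactly the prescribed law. Von Neumann
\cite{vN} showed how to obtain unbiased bits from a biased coin, and Knuth and Yao \cite{KY}
found the best way to obtain an arbitrary distribution from unbiased bits. The
\emph{interval algorithm} of Han and Hoshi \cite{HH} allows both processes to be arbitrary.
It was shown in \cite{HH} to be asymptotically optimal for i.i.d.\ coins. Oohama
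\cite{O11,O20} gave finer analyses for i.i.d.\ and Markov coins, and Uyematsu and Kanaya
\cite{UK} proved almost sure limit theorems for the number of tosses.

The general case was treated by Watanabe and Han \cite{WH}. With respect to the overflow
probability of the stopping time, they proved that the interval algorithm is optimal if
either process has a one-point information spectrum. With respect to the mean, they proved
that it is optimal if the coin has a one-point spectrum and obeys two tail conditions. Their
argument rests on two finite-length bounds, each obtained by splitting sequences into
typical and atypical ones and counting. Each bound has two thresholds and an exponential
remainder, which then have to be balanced in the asymptotic analysis.

A parallel line of work concerns Lochs' problem, which asks how many digits of one expansion
of a real number are determined by the first digits of another. Dajani and Fieldsteel
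\cite{DF} solved it, by covering arguments, for general sequences of interval partitions with
positive entropies, and Berth\'e \emph{et al.} \cite{BCRS} went beyond positive entropy. In
our terms, these results require \emph{both} spectra to be concentrated, and they address
neither the mean nor competing algorithms.

In this paper, we prove the theorems of \cite{WH} without typical sets or counting. We put the
coin and the target on one probability space and compare their self-informations directly.
The key quantity is the distance from a uniform point to the nearer end of the target interval
containing it. Divided by the length of that interval, this distance is uniformly
distributed, whatever the two processes are. The resulting bounds have one threshold and no
remainder to balance. Evaluating them at one time gives the theorem on the overflow
probability, and summing them over time gives the theorem on the mean. For the latter, we also
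dispense with the upper tail condition of \cite{WH} and relax the lower one to summability.

The ingredients have precedents. That applying a function cannot increase self-information is
folklore, and Shkel and Yadav \cite[Theorem~1]{SY} obtained a remainder-free converse of the
same type for functional representations. Reading two expansions from one point is the
viewpoint of \cite{DF,BCRS}, and the fact that only the ends of the target intervals cause
delay underlies \cite{HH,DF,WH}. The uniformity of the point within its target interval is the
basis of randomness recycling; see, e.g., \cite{DHS}. Our contribution is to combine these
facts into a pathwise bound and to derive the general theorems from it.

Section~\ref{sec:problem} sets up the problem and gives the converse bound.
Section~\ref{sec:interval} gives the bound for the interval algorithm, and
Section~\ref{sec:asymptotic} derives the main theorems. Section~\ref{sec:discussion} contains
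closing comments.

\subsection*{Notation}

Logarithms are to base $2$. The coin $\bX=(X_1,X_2,\ldots)$ and the target
$\bY=(Y_1,Y_2,\ldots)$ are arbitrary processes on finite alphabets ${\cal X}=\{1,\ldots,M\}$
and ${\cal Y}=\{1,\ldots,N\}$. The self-informations of $X^m=(X_1,\ldots,X_m)$ and
$Y^n=(Y_1,\ldots,Y_n)$ are
\[
A_m:=\log\frac{1}{P_{X^m}(X^m)},\qquad B_n:=\log\frac{1}{P_{Y^n}(Y^n)},
\]
with $A_0=0$; thus $\E[B_n]=H(Y^n)$. Following \cite{Han}, put
\[
\Hs(\bX):=\inf\{\lambda:\Pr(A_m\ge\lambda m)\to0\},\qquad
\Hi(\bX):=\sup\{\lambda:\Pr(A_m\le\lambda m)\to0\},
\]
and $H(\bX):=\limsup_m H(X^m)/m$, and likewise for $\bY$. A process has a \emph{one-point
spectrum} if $\Hi=\Hs$. On a finite alphabet, $0\le\Hi\le H\le\Hs<\infty$
\cite[Theorem~1.7.2]{Han}, so the common value is then $H$. We set $\inf\emptyset=\infty$ and
$x/0=\infty$ for $x>0$; formulas that would read $0/0$ are not asserted. Results of \cite{WH}
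are cited by their numbers in the arXiv version.

\section{Problem Formulation and Converse Bound}\label{sec:problem}

Fix $n$. An \emph{algorithm} is a deterministic rule which, having seen $X^m$
($m=0,1,\ldots$), either asks for another symbol or halts with an output in ${\cal Y}^n$. Its
\emph{stopping time} $T_n$ is the number of symbols read. The algorithm is \emph{valid} if
$T_n<\infty$ almost surely and the output has law $P_{Y^n}$. The quantities defined above
involve only the law of each $Y^n$, so we are free to take $Y^n$ to be the output itself.

\begin{theorem}\label{thm:converse}
For a valid algorithm with output $Y^n$, and every integer $m\ge0$,
\begin{equation}\label{eq:path-converse}
T_n\le m\quad\Longrightarrow\quad B_n\le A_m .
\end{equation}
Consequently, for every real $c$,
\begin{equation}\label{eq:converse}
\Pr(T_n>m)\ \ge\ \Pr(B_n>c)-\Pr(A_m>c).
\end{equation}
\end{theorem}

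\begin{proof}
If the algorithm halts within $x^m$ and outputs $y^n$, then the event $\{X^m=x^m\}$ is
contained in $\{Y^n=y^n\}$. Hence $P_{X^m}(x^m)\le P_{Y^n}(y^n)$, which is
\eqref{eq:path-converse}. Thus $B_n>c$ forces $T_n>m$ or $A_m>c$, which gives
\eqref{eq:converse}.
\end{proof}

\section{Performance of the Interval Algorithm}\label{sec:interval}

For each $m$, partition $[0,1)$ into half-open intervals ${\cal I}_{x^m}$ of lengths
$P_{X^m}(x^m)$, arranged in the lexicographic order of $x^m$. These partitions are nested:
${\cal I}_{x^m}$ is the union of the intervals ${\cal I}_{x^mx}$, $x\in{\cal X}$. Define
${\cal J}_{y^n}$ from $P_{Y^n}$ in the same way. The interval algorithm halts at the first $m$
for which ${\cal I}_{X^m}\subseteq{\cal J}_{y^n}$ for some $y^n$, and it outputs that $y^n$.
The sequential version in \cite{WH} releases the symbols of $y^n$ one at a time, but has the
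same output and the same stopping time.

Let $U$ be uniform on $[0,1)$, and realize both processes from $U$ by requiring
\[
U\in{\cal I}_{X^m},\qquad U\in{\cal J}_{Y^n}\qquad\text{for all }m,n.
\]
They have the correct laws, and the lengths of these two intervals are $2^{-A_m}$ and
$2^{-B_n}$. Since both intervals contain $U$, the algorithm outputs $Y^n$ whenever it halts.

\begin{theorem}\label{thm:interval}
There is a random variable $\Delta_n$ with $\Pr(\Delta_n\ge t)=\min\{1,2^{1-t}\}$ such that,
for the interval algorithm and every integer $m\ge0$,
\begin{equation}\label{eq:path-interval}
T_n>m\quad\Longrightarrow\quad A_m\le B_n+\Delta_n .
\end{equation}
Consequently, for every real $c$,
\begin{equation}\label{eq:interval}
\Pr(T_n>m)\ \le\ \Pr(B_n+\Delta_n\ge c)+\Pr(A_m<c).
\end{equation}
\end{theorem}

\begin{proof}
Write the distance from $U$ to the nearer endpoint of ${\cal J}_{Y^n}$ as
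$2^{-B_n-\Delta_n}$. Given $Y^n$, the point $U$ is uniform on an interval of length
$2^{-B_n}$. Hence $2^{-\Delta_n}$ is uniform on $[0,1/2]$, which is the stated law.

If $T_n>m$, then ${\cal I}_{X^m}$ contains both $U$ and a point outside ${\cal J}_{Y^n}$. Its
length $2^{-A_m}$ is therefore at least $2^{-B_n-\Delta_n}$, which is
\eqref{eq:path-interval}. Thus $T_n>m$ forces $B_n+\Delta_n\ge c$ or $A_m<c$, which gives
\eqref{eq:interval}.
\end{proof}

The feasibility criterion of \cite[Corollaries~5 and~6]{WH} follows at once.

\begin{corollary}\label{cor:valid}
If $A_m\to\infty$ in probability, in particular if $\Hi(\bX)>0$, then the interval algorithm
is valid for every target. Otherwise, for some $n$, no valid algorithm generates $n$ unbiased
bits.
\end{corollary}

\begin{proof}
For the first claim, let $m\to\infty$ and then $c\to\infty$ in \eqref{eq:interval} to get
$\Pr(T_n=\infty)=0$. For the second, suppose that $n$ unbiased bits can be generated for every
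$n$. Then $B_n=n$, and \eqref{eq:converse} gives $\Pr(A_m\le n-1)\le\Pr(T_n>m)\to0$ as
$m\to\infty$. Hence $A_m\to\infty$ in probability.
\end{proof}

\begin{remark}
The finite-length bounds of \cite[Theorems~2 and~4]{WH}, which we shall not need, are
\begin{align*}
\Pr(T_n>m)&\ge\Pr(B_n>\tau)-\Pr(A_m\ge\lambda)-2^{\lambda-\tau}
&&\text{(any valid algorithm)},\\
\Pr(T_n>m)&\le\Pr(B_n>\tau)+\Pr(A_m<\lambda)+2^{\tau-\lambda+1}
&&\text{(interval algorithm)}.
\end{align*}
They too are recovered, with the same constants. The first is trivial for $\tau<\lambda$, and
otherwise follows from \eqref{eq:converse} with $c=\tau$. The second follows from
\eqref{eq:interval} with $c=\lambda$, because $B_n+\Delta_n\ge\lambda$ forces $B_n>\tau$ or
$\Delta_n\ge\lambda-\tau$.
\end{remark}

\section{Asymptotic Analysis}\label{sec:asymptotic}

\subsection{Overflow Probability}

\begin{definition}
A sequence of valid algorithms, one for each $n$, \emph{achieves} the rate $R\ge0$ if
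$\Pr(T_n>nR)\to0$. Let $R^\star$ be the infimum of the rates achieved by such sequences, and
let $R^\star_{\mathtt{int}}$ be the infimum of those achieved by the interval algorithm.
\end{definition}

The next theorem is \cite[Theorem~9]{WH}.

\begin{theorem}\label{thm:overflow}
If $\Hi(\bX)>0$, then
\[
\max\bigg[\frac{\Hs(\bY)}{\Hs(\bX)},\frac{\Hi(\bY)}{\Hi(\bX)}\bigg]
\ \le\ R^\star\ \le\ R^\star_{\mathtt{int}}\ \le\ \frac{\Hs(\bY)}{\Hi(\bX)}.
\]
\end{theorem}

\begin{proof}
The interval algorithm is valid by Corollary~\ref{cor:valid}. Given $R>\Hs(\bY)/\Hi(\bX)$,
choose $\gamma$ with $\Hs(\bY)<\gamma<R\,\Hi(\bX)$, and use \eqref{eq:interval} with
$m=\lfloor nR\rfloor$ and $c=n\gamma$. The first term on the right tends to $0$ because
$\gamma>\Hs(\bY)$ and $\Delta_n/n\to0$ in probability. The second tends to $0$ because
$c/m\to\gamma/R<\Hi(\bX)$. So $R$ is achieved.

Conversely, let $R>0$ be achieved by some sequence of algorithms. For real $t\to\infty$, put
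$n=\lfloor t\rfloor$ and $m=\lfloor tR\rfloor$. Then $\Pr(T_n>m)\le\Pr(T_n>nR)\to0$, so
\eqref{eq:converse} gives, for every $\gamma$,
\[
\Pr(B_n>t\gamma)\le\Pr(A_m>t\gamma)+o(1).
\]
If $\gamma>R\,\Hs(\bX)$, the right side tends to $0$. Hence so does the left, and taking
$t=1,2,\ldots$ shows that $\Hs(\bY)\le\gamma$. If $\gamma<\Hi(\bY)$, the left side tends to
$1$. Hence so does the right, and taking $t=1/R,2/R,\ldots$ shows that
$\Hi(\bX)\ge\gamma/R$. Therefore $\Hs(\bY)\le R\,\Hs(\bX)$ and $\Hi(\bY)\le R\,\Hi(\bX)$.
\end{proof}

The outer bounds meet when either spectrum is a single point, which gives
\cite[Corollary~10]{WH}.

\begin{corollary}
Let $\Hi(\bX)>0$. If $\bX$ has a one-point spectrum, then
$R^\star_{\mathtt{int}}=R^\star=\Hs(\bY)/H(\bX)$. If $\bY$ has a one-point spectrum, then
$R^\star_{\mathtt{int}}=R^\star=H(\bY)/\Hi(\bX)$.
\end{corollary}

\subsection{Average Stopping Time}

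\begin{definition}
Let $L^\star$ be the infimum of $\limsup_n\E[T_n]/n$ over all sequences of valid algorithms,
and let $L^\star_{\mathtt{int}}$ be the value of this limit superior for the interval
algorithm.
\end{definition}

In \cite[Theorem~12]{WH}, the upper bound below is proved assuming that
$\Pr(A_m\le am)=O(m^{-2})$ for all $a<\Hi(\bX)$, and the lower bound assuming that
$\Pr(A_m\ge bm)=O(m^{-2})$ for all $b>\Hs(\bX)$. We drop the second assumption and replace the
first by the weaker condition
\begin{equation}\label{eq:summable}
K(a):=\sum_{m\ge0}\Pr(A_m<am)<\infty\qquad\text{for all }0<a<\Hi(\bX).
\end{equation}

\begin{theorem}\label{thm:average}
If the coin satisfies \eqref{eq:summable}, then
$L^\star_{\mathtt{int}}\le H(\bY)/\Hi(\bX)$. For every coin,
$L^\star\ge H(\bY)/\Hs(\bX)$.
\end{theorem}

\begin{proof}
We use $\E[T_n]=\sum_{m\ge0}\Pr(T_n>m)$. For the first claim we may assume $\Hi(\bX)>0$. Fix
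$0<a<\Hi(\bX)$, and sum \eqref{eq:interval} with $c=am$ over all $m\ge0$. At most $z/a+1$ of
these $m$ satisfy $am\le z$ when $z\ge0$, and $\E[\Delta_n]=1+\log e<3$. Hence
\[
\E[T_n]\le\frac{H(Y^n)+3}{a}+1+K(a).
\]
Divide by $n$, let $n\to\infty$, and then let $a\uparrow\Hi(\bX)$.

For the second claim, fix $b>\Hs(\bX)$, and sum \eqref{eq:converse} with $c=bm$ over
$0\le m<(n\log N)/b$. At least $\min\{B_n,n\log N\}/b$ of these $m$ satisfy $bm<B_n$. The
subtracted terms $\Pr(A_m>bm)$ tend to $0$ and are $O(n)$ in number, so their sum is $o(n)$.
Hence
\[
\E[T_n]\ge\frac{\E[\min\{B_n,n\log N\}]}{b}-o(n)\ge\frac{H(Y^n)-1}{b}-o(n),
\]
where the last step uses $\E[(B_n-n\log N)^+]\le\E[2^{B_n}]/N^n\le1$. Divide by $n$, let
$n\to\infty$, and then let $b\downarrow\Hs(\bX)$.
\end{proof}

The interval algorithm is valid whenever its stopping time is almost surely finite, so
$L^\star\le L^\star_{\mathtt{int}}$. We thus obtain \cite[Corollary~13]{WH} under weaker
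hypotheses.

\begin{corollary}\label{cor:average}
If $\bX$ has a one-point spectrum and satisfies \eqref{eq:summable}, then
$L^\star_{\mathtt{int}}=L^\star=H(\bY)/H(\bX)$ for every target $\bY$.
\end{corollary}

Unlike the upper tail condition, \eqref{eq:summable} cannot simply be omitted.

\begin{example}
Let $\Pr(G\ge m)=(m+1)^{-1/2}$ for $m\ge0$. Let the coin consist of $G$ ones, then a two, and
then independent unbiased tosses. Since $A_m/m\to1$ almost surely, its spectrum is the single
point $1$. Let the target be unbiased bits, so that $B_n=n$ and $R^\star=1$. If $G\ge m$ and
$m+1<4^n$, then $A_m=\frac12\log(m+1)<n$, and \eqref{eq:path-converse} forces $T_n>m$. Every
valid algorithm therefore has $\E[T_n]\ge\sum_{j=1}^{4^n-1}j^{-1/2}\ge\sqrt{4^n-1}$, and
$L^\star=\infty$.
\end{example}

\section{Discussion}\label{sec:discussion}

Implications \eqref{eq:path-converse} and \eqref{eq:path-interval} explain why the interval
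algorithm is efficient. Every valid algorithm must wait until the coin has supplied the
self-information of the output, and the interval algorithm waits at most until it has supplied
more than $\Delta_n$ further bits, where $\E[\Delta_n]<3$. What can differ between algorithms
is the joint law of $B_n$ and the path $(A_m)_{m\ge0}$. If either spectrum is a single point,
this joint law does not affect the overflow rate. If both are spread out, it can matter, and
the bounds of Theorem~\ref{thm:overflow} need not meet. That case is left open in \cite{WH},
and we do not settle it here.

\end{document}
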